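\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\oo}{\mathcal O}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\ppf}{\mathsf{Pl{.}pf}}
\newcommand{\et}{\mathsf{Et{.}sep}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{para}[lemma]{}

\title{Existence of the separated étale envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

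\begin{document}
\maketitle

\begin{abstract}
Ferrand proved that, over a scheme $S$ with finitely many irreducible components, every flat finitely presented $S$-scheme has a universal morphism to a separated étale $S$-scheme. This fails over $\Spec\widehat\Z$. We determine all the schemes $S$ over which such a morphism exists for every flat $S$-scheme locally of finite presentation. The criterion is that, in each affine scheme étale over $S$, every open subset lies in a smallest clopen subset and every affine open subset contains a largest one. We also give a necessary and sufficient condition in the finitely presented case, for $S$ quasi-compact and quasi-separated. Over a locally connected base, flatness can be weakened to universal openness. Over a noetherian Jacobson base, a morphism of finite type is universally open if and only if pull-back of separated étale schemes has a left adjoint.
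\begin{center}{\bf Résumé}\end{center}
Nous caractérisons les schémas sur lesquels tout schéma plat localement de présentation finie possède une enveloppe étale séparée, et traitons de même la présentation finie sur une base quasi-compacte et quasi-séparée. Sur une base localement connexe, la platitude peut être remplacée par l'ouverture universelle.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $S$ be a scheme. An \emph{envelope} of an $S$-scheme $T$ is a morphism $h_T:T\to\pi^s(T/S)$ which is universal among the $S$-morphisms from $T$ to separated étale $S$-schemes. Write $\ppf_S$ for the category of flat $S$-schemes of finite presentation, and $\et_S$ for the full subcategory of those which are étale and separated.

{\sc Ferrand} \cite[3.2.1]{Fer} proved that the inclusion $\et_S\to\ppf_S$ has a left adjoint $T\mapsto\pi^s(T/S)$ when $S$ has finitely many irreducible components. The cases known before are recalled in \S\ref{s.known}. His hypothesis cannot simply be deleted: the conclusion is false for $S=\Spec\widehat\Z$ (\ref{ex.Zhat}). Our purpose is to find the exact hypothesis.

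\medskip
The \emph{hull} of a subset of a topological space is the smallest clopen (that is, open and closed) subset containing it. Its \emph{core} is the largest clopen subset contained in it. Neither need exist. Consider the following two conditions on $S$.
\begin{itemize}
\item[(H)] In every affine scheme étale over $S$, every open subset has a hull.
\item[(C)] In every affine scheme étale over $S$, every \emph{affine} open subset has a core.
\end{itemize}
Our main result (\ref{thm.A}) makes no assumption on the base:

\medskip
\noindent\emph{Every flat $S$-scheme locally of finite presentation has an envelope if and only if $S$ satisfies {\rm(H)} and {\rm(C)}. Every smooth $S$-scheme has an envelope if and only if $S$ satisfies {\rm(H)}.}

\medskip
For the categories considered by Ferrand the answer is as follows (\ref{thm.B}):

\medskip
\noindent\emph{Let $S$ be quasi-compact and quasi-separated. The inclusion $\et_S\to\ppf_S$ has a left adjoint if and only if $S$ satisfies {\rm(C)} and $\et_S$ has coequalizers.}

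\medskip
One might expect that the coequalizers could be replaced here by hulls of quasi-compact open subsets. They cannot, and in this case no criterion can be Zariski local on $S$ (\ref{prop.circuit}).

\medskip
Conditions (H) and (C) hold when $S$ is locally connected. For such a base flatness is not needed: \emph{every universally open $S$-scheme locally of finite presentation has an envelope} (\ref{thm.C}). This contains Ferrand's theorem and extends it even for noetherian $S$. Both hypotheses are sharp, in the following sense. If $S$ is covered by spectra of countably generated algebras over noetherian rings, then (H) forces $S$ to be locally connected (\ref{cor.count}). If $S$ is noetherian and Jacobson and $f:T\to S$ is of finite type, then $f^*:\et_S\to\et_T$ has a left adjoint only if $f$ is universally open (\ref{thm.D}).

\medskip
As in \cite{Fer}, the envelope is the quotient of $T$ by the smallest equivalence relation with clopen graph. In Ferrand's situation there are only finitely many such relations. In ours there may be infinitely many, and the smallest has to be constructed. A theorem of {\sc Raynaud} and {\sc Gruson} reduces us to algebras which are projective as modules. For these the relations are sections of an affine étale scheme, and we show that such a scheme has a largest clopen part finite over the base.

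The necessity of (C) rests on a characterization of affine open subsets (\ref{prop.cover}, \ref{rem.cover}). An open subset $D$ of an affine scheme is affine exactly when some finite locally free cover splits into two covers over $D$ and has one-point geometric fibres elsewhere. For $D=D(g)$ the equation $y^2=gy$ gives such a cover. In general the complement of $D$ is not the support of a Cartier divisor, and we build the cover from the cohomology of a product of projective lines.

\section{Preliminaries}

\subsection{Definitions}

\begin{para}
A subset has a core if and only if its complement has a hull. Open subsets of schemes carry the induced scheme structure. A separated étale $S$-scheme is not assumed to be quasi-compact over $S$, unless it is said to belong to $\et_S$.
\end{para}

\begin{para}\label{formal}
A sum of envelopes is an envelope of the sum. If $U$ is separated and étale over $S$ and $T$ is a $U$-scheme, an envelope of $T$ over $U$ is also one over $S$, because $\Hom_S(-,G)=\Hom_U(-,G\times_SU)$ on $U$-schemes.

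Suppose that $T\to S$ is universally open. An $S$-morphism from $T$ to an étale $S$-scheme $G$ is then universally open, since its graph is an open immersion. Its image is an open subscheme of $G$, quasi-compact over $S$ if $T$ is. Hence $h_T$ is surjective when it exists. It also follows that, if $T$ is quasi-compact over $S$, an envelope of $T$ is the same thing as a universal morphism to an object of $\et_S$.
\end{para}

\begin{para}
A \emph{clopen relation} on an $S$-scheme $T$ is a clopen subset of $T\times_ST$ which is the graph of an equivalence relation. As the graph is open, the axioms can be checked on geometric points. If $T\to G$ is a morphism to a separated étale $S$-scheme, then $T\times_GT$ is a clopen relation.
\end{para}

\subsection{Two theorems from the literature}

\begin{thm}[{\sc Rydh} {\cite[\S5]{Ryd}}]\label{rydh}
A universally open surjective morphism of affine schemes is a morphism of effective descent for étale algebraic spaces of finite presentation.
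\end{thm}

\begin{thm}[{\sc Raynaud--Gruson} {\cite[I, \S3.3]{RG}, \cite[Tag 05I5]{St}}]\label{RG}
Let $T\to S$ be flat and locally of finite presentation, and let $t\in T$. There are affine schemes $W$ and $U$, an étale morphism $W\to T$ whose image contains $t$, an étale morphism $U\to S$, and an $S$-morphism $W\to U$ making $\oo(W)$ a projective $\oo(U)$-module.
\end{thm}

\subsection{Three lemmas}

The first lemma uses the construction of \cite[1.3.4]{Fer}.

\begin{lemma}\label{l.fact}
Let $q:X\to Y$ be a universally open surjection of $S$-schemes, and let $u:X\to G$ be an $S$-morphism with $G$ étale over $S$. If $u$ is constant on the geometric fibres of $q$, for instance if these are connected, then $u$ factors uniquely through $q$.
\end{lemma}

\begin{proof}
The morphism $(q,u):X\to X\times_SG\to Y\times_SG$ is open. Its image $\Gamma$ is étale and surjective over $Y$, and radicial by hypothesis. So $\Gamma\to Y$ is an isomorphism \cite[17.9.1]{EGA}, and $\Gamma$ is the graph of the only possible factorization.
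\end{proof}

\begin{lemma}\label{l.proj}
If an $A$-algebra $B$ is projective as an $A$-module, the image of $\Spec B\to\Spec A$ is closed.
\end{lemma}

\begin{proof}
Each $B_{\mathfrak p}$ is free over $A_{\mathfrak p}$. Thus $\mathfrak p$ lies outside the image if and only if $1=0$ in $B_{\mathfrak p}$, which is an open condition.
\end{proof}

\begin{lemma}\label{l.hull}
Let $\mathsf C$ be either $\et_S$ or the category of all separated étale $S$-schemes. Let $E\in\mathsf C$ and let $V\subset E$ be open. If there is a pair $E\rightrightarrows Q$ which is universal in $\mathsf C$ among the pairs agreeing on $V$, then $V$ has a hull.
\end{lemma}

\begin{proof}
The equalizer $H$ of the pair is clopen and contains $V$. If $O\supset V$ is clopen, two copies of $E$ glued along $O$ form an object of $\mathsf C$, and the universal property gives $H\subset O$.
\end{proof}

\section{Known cases}\label{s.known}

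\subsection{Bases with finitely many irreducible components}

Over a field, the envelope of a scheme locally of finite type is its scheme of connected components \cite[I, \S4, n$^{\rm o}$\,6]{DG}. For a proper smooth morphism over a noetherian base it is given by the Stein factorization. Smooth morphisms were treated by {\sc Kahn} over a Dedekind base \cite[2.2.1]{Fer}, and by {\sc Ferrand} and {\sc Kahn} over a normal base \cite{FK}. Then came the theorem of Ferrand quoted in the introduction. Building on it, {\sc Huang}, {\sc Orecchia} and {\sc Romagny} \cite[Theorem B]{HOR} constructed a variant with values in affine étale schemes, over a noetherian geometrically unibranch base without embedded points.

\subsection{Reduced fibres}

\begin{para}\label{pi0}
Let $T\to S$ be flat and of finite presentation, with geometrically reduced fibres. By {\sc Romagny} \cite[2.5.2]{Rom}, and \cite[6.8]{LMB} in the smooth case, there is a surjection $T\to\pi_0(T/S)$ with geometrically connected fibres onto an étale algebraic space over $S$. Here $S$ is arbitrary, but $\pi_0(T/S)$ is usually not separated.
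\end{para}

\section{The envelope as a quotient}

\subsection{Quotients by clopen relations}

For flat morphisms of finite presentation the next statement is \cite[4.1.1]{Fer}. We follow {\sc Moret-Bailly}'s proof of that case \cite[A.4]{Fer}, with \ref{rydh} in place of flat descent.

\begin{thm}\label{thm.quot}
Let $T\to S$ be universally open and locally of finite presentation, and let $R$ be a clopen relation on $T$. There is a surjection $T\to T/R$ onto a separated étale $S$-scheme such that $T\times_{T/R}T=R$.
\end{thm}

\begin{proof}
By \ref{l.fact} such a quotient is unique up to unique isomorphism. It commutes with base change, and the image of an open subscheme of $T$ is a quotient of that subscheme. By gluing over $S$ and taking filtered unions, we may therefore assume that $S$ is affine and $T$ is quasi-compact.

In a geometric fibre the equivalence classes are unions of connected components, so their number is bounded \cite[9.7.9]{EGA}. We argue by induction on a bound $n$, for all bases at once. If $n=0$, then $T$ is empty.

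Replacing $S$ by affine open subsets of the image of $T$, assume that $T\to S$ is surjective. Let $S'$ be the sum of the members of a finite affine open cover of $T$. Then $S'\to S$ is universally open and surjective, and $T'=T\times_SS'$ has a section over $S'$. The class of this section is a clopen subset of $T'$, with quotient $S'$. Its complement has at most $n-1$ classes in each geometric fibre, so it has a quotient. Hence $T'$ has a quotient $E'\in\et_{S'}$.

By uniqueness $E'$ carries a descent datum, so by \ref{rydh} it comes from an étale algebraic space $E$ over $S$. The diagonal of $E$ is open. It is also closed, because it becomes closed after an open surjective base change. Thus $E$ is separated, and so it is a scheme \cite[A.2]{LMB}. The morphism $T'\to E$ is constant on the geometric fibres of $T'\to T$, so it comes from a morphism $T\to E$ (\ref{l.fact}). The required properties can be checked over $S'$.
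\end{proof}

Together with \ref{l.fact} this gives the following.

\begin{cor}\label{cor.min}
Let $T\to S$ be universally open and locally of finite presentation. Then $T$ has an envelope if and only if it has a smallest clopen relation $R$, and in that case $\pi^s(T/S)=T/R$. \qed
\end{cor}

\subsection{Locally connected bases}

For flat locally quasi-finite morphisms, the next proposition is contained in the work of {\sc Gramzow} \cite{Gra}.

\begin{prop}\label{prop.lc}
Let $f:T\to S$ be open and locally of finite presentation. If $S$ is locally connected, so is $T$.
\end{prop}

\begin{proof}
It suffices to show that, for $S$ and $T$ affine, the number $N$ of terms in a partition $T=T_1\sqcup\dots\sqcup T_N$ into non-empty clopen subsets is bounded.

Descend $f$ to a noetherian ring, apply generic freeness and noetherian induction there, and pull back. This gives quasi-compact open subsets $\emptyset=V_0\subset\dots\subset V_r=S$, and affine closed subschemes $S_j\subset V_j$ with underlying set $V_j\setminus V_{j-1}$, such that $\oo(T\times_SS_j)$ is a free $\oo(S_j)$-module. Each $V_j$ has finitely many connected components. Choose a finite set $\Sigma\subset S$ meeting all the components of all the $V_j$.

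Given $i$, let $j$ be the least index such that $f(T_i)$ meets $V_j$. The set $f(T_i)\cap V_j$ is open and is contained in $S_j$. It is closed in $S_j$ by \ref{l.proj}. So it is clopen in $V_j$, and it meets $\Sigma$. Hence $N$ is at most the total number of connected components of the noetherian schemes $T_s$, $s\in\Sigma$.
\end{proof}

\begin{thm}\label{thm.C}
Let $S$ be locally connected. Every universally open $S$-scheme $T$ locally of finite presentation has an envelope. It belongs to $\et_S$ if $T\to S$ is quasi-compact.
\end{thm}

\begin{proof}
By \ref{prop.lc} the scheme $T\times_ST$ is locally connected. The intersection of all the clopen relations is a union of connected components, so it is a clopen relation. Apply \ref{cor.min}.
\end{proof}

A space with finitely many irreducible components is locally connected, so we recover \cite[3.2.1]{Fer}.

\subsection{Universal openness is necessary}

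For flat $f$, the adjoint in the next theorem was pointed out by {\sc Kahn} \cite[3.3.3]{Fer}.

\begin{thm}\label{thm.D}
Let $S$ be noetherian and Jacobson, and let $f:T\to S$ be of finite type. The functor $f^*:\et_S\to\et_T$ has a left adjoint if and only if $f$ is universally open.
\end{thm}

\begin{proof}
The adjoint exists if and only if every $F\in\et_T$ has a universal $S$-morphism $h:F\to P$ with $P\in\et_S$. So the condition is sufficient, by \ref{thm.C}.

Suppose that the adjoint exists. Each $h$ is surjective. Otherwise its constructible image would miss a closed point $x$, and the identity of $P$ would factor through $P\setminus\{x\}$. Now let $U$ be affine and étale over $S$, and let $F\subset T_U$ be open. The image of $F$ in $U$ is that of the étale morphism $P\to U$. Hence
\[
T_U\to U\text{ is open for every affine $U$ étale over $S$.}\tag{$*$}
\]

Assume that $f$ is not universally open. By \cite[8.10.2]{EGA} there are an $S$-scheme $S'$ of finite type and an open subset $F'\subset T_{S'}$ whose constructible image $G\subset S'$ is not open. Choose a closed point $s'\in G$ in the closure of $S'\setminus G$. The punctured spectrum of $\oo_{S',s'}$ is Jacobson \cite[10.5.9]{EGA}. So there is an integral closed subscheme $C\ni s'$ with $\dim\oo_{C,s'}=1$ whose generic point is not in $G$.

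Let $s$ be the image of $s'$, a closed point of $S$. If $C$ mapped to $s$, then $T_C\to C$ would be flat and $G\cap C$ would be open, which it is not. So $C\to S$ is quasi-finite at $s'$. After a separable extension of $\kappa(s)$, \cite[18.12.1]{EGA} gives an affine étale neighbourhood $(U,u)$ of $s$ and an open subset $C_1\subset C_U$ with the following properties. It is finite over $U$, it has a single point $c$ above $u$, this point lies above $s'$, and $\kappa(c)/\kappa(u)$ is purely inseparable. Let $\gamma$ be a generization of $c$ above the generic point of $C$, and let $u'$ be its image in $U$.

Let $N\subset T_{C_1}$ be the complement of the inverse image of $F'$. Its image $N_0\subset T_U$ is closed. Since $N$ contains the fibre at $\gamma$, the set $N_0$ contains the fibre at $u'$. Since $T_c\to T_u$ is bijective and $s'\in G$, the set $N_0$ does not contain the fibre at $u$. The image of $T_U\setminus N_0$ thus contains $u$ but not its generization $u'$. This contradicts $(*)$.
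\end{proof}

\section{Existence of the adjoint}

\subsection{Statements}

\begin{thm}\label{thm.A}
Let $S$ be any scheme.
\begin{enumerate}[\rm(i)]
\item The inclusion of separated étale $S$-schemes into flat $S$-schemes locally of finite presentation has a left adjoint if and only if $S$ satisfies {\rm(H)} and {\rm(C)}.
\item If $S$ satisfies {\rm(H)}, every flat $S$-scheme locally of finite presentation with geometrically reduced fibres has an envelope. Conversely, if every étale $S$-scheme has an envelope, then $S$ satisfies {\rm(H)}.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm.B}
Let $S$ be quasi-compact and quasi-separated. The inclusion $\et_S\to\ppf_S$ has a left adjoint if and only if $S$ satisfies {\rm(C)} and the category $\et_S$ has coequalizers.
\end{thm}

By \ref{thm.quot}, the last condition means that for $E\in\et_S$ every quasi-compact open subset of $E\times_SE$ lies in a smallest clopen relation. We prove sufficiency in this section and necessity in \S\ref{s.nec}.

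\begin{cor}\label{cor.count}
Suppose that $S$ is covered by open subsets which are spectra of countably generated algebras over noetherian rings. Then the adjoint of \ref{thm.A}{\rm(i)} exists if and only if $S$ is locally connected.
\end{cor}

\begin{proof}
One direction is \ref{thm.C}. Conversely, assume (H). The open subsets $U$ of the stated kind form a basis. Each has countably many clopen subsets, since its ring is a countable increasing union of noetherian rings. If $U$ had infinitely many, it would contain a sequence of disjoint non-empty clopen subsets $O_n$. The hulls of the sets $\bigcup_{n\in N}O_n$, for $N\subset\mathbf N$, would then be pairwise distinct, which is absurd. So $U$ has finitely many connected components.
\end{proof}

\subsection{Algebras which are projective as modules}\label{ss.proj}

In this subsection $U=\Spec A$ is an affine scheme such that, \emph{in every affine étale $U$-scheme, quasi-compact open subsets have hulls and affine open subsets have cores.} Affine étale $U$-schemes inherit this property.

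\begin{lemma}\label{l.finite}
Every affine étale $U$-scheme $K$ has a largest clopen subset which is finite over $U$.
\end{lemma}

\begin{proof}
We use induction on a bound $n$ for the number of points in the geometric fibres, for all $U$ at once. The case $n=0$ is trivial.

Regard $K\times_UK$ as a $K$-scheme by the first projection. The complement of the diagonal is affine and étale over $K$, with bound $n-1$. Hence $K\times_UK$ has a largest clopen subset $F$ finite over $K$. The image $V$ of $(K\times_UK)\setminus F$ under the \emph{second} projection is a quasi-compact open subset of $K$. Let $L$ be the complement of its hull.

We have $K\times_UL\subset F$, so $K\times_UL$ is finite over $K$, and $L\times_UL$ is finite over $L$. Let $D\subset U$ be the open image of $L$. By flat descent $L\to D$ is finite. It is surjective and $L$ is affine, so $D$ is affine by Chevalley's theorem \cite[Tag 01YQ]{St}. Let $O$ be the core of $D$. Then $L_O$ is clopen in $K$ and finite over $U$.

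Let $G\subset K$ be any clopen subset finite over $U$. Then $K\times_UG\subset F$, so $G$ does not meet $V$, and $G\subset L$. The image of $G$ in $U$ is clopen and contained in $D$, hence in $O$. Thus $G\subset L_O$.
\end{proof}

\begin{lemma}\label{l.idem}
Let $Y=\Spec B$ be of finite presentation over $U$, with $B$ a projective $A$-module. There are an affine étale $U$-scheme $K$, a closed subscheme $X\subset K$ of finite presentation, and a clopen subset $\mathcal C\subset Y\times_UX$, such that every clopen subset of $Y$ is the inverse image of $\mathcal C$ under some $U$-morphism $U_\red\to X$.
\end{lemma}

\begin{proof}
Choose linear maps $\iota:B\to A^{(I)}$ and $\rho:A^{(I)}\to B$ with $\rho\iota=1$. For $J\subset I$ finite and $A'$ an $A$-algebra, let $X_J(A')$ be the set of idempotents $e\in B\otimes_AA'$ with $\iota(e)\in A'^J$. This functor is the closed subscheme of $\A^J_U$ defined by
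\[
\iota\rho(y)=y,\qquad \iota(\rho(y)^2)=y,
\]
and only finitely many of these equations are non-trivial. It is unramified over $U$, since idempotents which agree modulo a nilpotent ideal are equal.

Let $c(u)$ be the number of geometric connected components of $Y_u$. The set of $u\in U$ over which $X_J$ has $2^{c(u)}$ geometric points is constructible \cite[9.7.9]{EGA}. These sets increase with $J$ and cover $U$. By compactness of the constructible topology, one of them is $U$. Let $X$ be the corresponding $X_J$, and let $\mathcal C$ be given by the universal idempotent. If $e\in B$ is idempotent, the coordinates of $\iota(e)$ outside $J$ vanish at every point of $U$. So $e$ defines a morphism $U_\red\to X$.

Finally write $\oo(X)=A[t_1,\dots,t_m]/\mathfrak a$. As $X$ is unramified, there are $f_1,\dots,f_m\in\mathfrak a$ whose Jacobian matrix is the identity modulo $\mathfrak a$. Take for $K$ the open subset of $V(f_1,\dots,f_m)$ where the Jacobian determinant is invertible.
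\end{proof}

\begin{prop}\label{prop.proj}
Let $W$ be an affine $U$-scheme of finite presentation such that $\oo(W)$ is a projective $A$-module. Then $W$ has an envelope over $U$.
\end{prop}

\begin{proof}
Apply \ref{l.idem} to $Y=W\times_UW$. Let $Z\subset X$ be the set of points $x$ such that $\mathcal C_x$ is an equivalence relation on $W_x$. Reflexivity, symmetry and transitivity fail on clopen subsets of the first three powers of $W_X$ over $X$. The images of these subsets in $X$ are quasi-compact and open. Hence $K\setminus Z$ is a quasi-compact open subset of $K$, and $Z$ has a core $K_0$ in $K$.

Let $L$ be the largest clopen subset of $K_0$ finite over $U$ (\ref{l.finite}). As a set $L$ lies in $X$, so $\mathcal C$ defines a clopen subset $\mathcal C_L$ of $Y\times_UL$. Let $R_0\subset Y$ be the complement of the image of $(Y\times_UL)\setminus\mathcal C_L$. It is clopen, since $Y\times_UL\to Y$ is finite étale. Its fibre at a geometric point $\bar u$ of $U$ is $\bigcap_{x\in L_{\bar u}}\mathcal C_x$. Thus $R_0$ is a clopen relation.

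Let $R$ be any clopen relation, induced by $\sigma:U_\red\to X$. The image of $\sigma$ lies in $Z$. Since $\sigma$ is a section of the separated étale morphism $K_\red\to U_\red$, its image is a clopen subset of $K$ mapping isomorphically onto $U$. It therefore lies in $K_0$, and then in $L$. Hence $R_0\subset R$, and \ref{cor.min} applies.
\end{proof}

\subsection{The conditions are sufficient}

\begin{lemma}\label{l.coeq}
If $S$ satisfies {\rm(H)}, the category of separated étale $S$-schemes has coequalizers.
\end{lemma}

\begin{proof}
Given $F\rightrightarrows E$, let $V$ be the open image of $F$ in $E\times_SE$. Let $R$ be the interior of the intersection of all the clopen relations containing $V$. If $X\subset E\times_SE$ is an affine open subset, the hull of $R\cap X$ in $X$ is open and lies in all these relations, so it equals $R\cap X$. Hence $R$ is closed.

The set $R$ contains $V$ and the diagonal, which are open, and it is symmetric. The composite $R\circ R$ is open and lies in all the relations considered, so it lies in $R$. Thus $R$ is the smallest clopen relation containing $V$, and $E/R$ is the coequalizer.
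\end{proof}

\begin{para}[Sufficiency in \ref{thm.A}]\label{assemble}
Assume (H) and (C), and let $T$ be flat and locally of finite presentation over $S$. By \ref{RG}, \ref{prop.proj} and \ref{formal}, there is an étale surjection $W\to T$ such that $W$ has an envelope $P$ over $S$. Likewise there is an étale surjection $W'\to W\times_TW$ such that $W'$ has an envelope $P'$. For $G$ separated and étale over $S$, étale descent gives
\begin{align*}
\Hom_S(T,G)&=\Ker\bigl(\Hom_S(W,G)\rightrightarrows\Hom_S(W',G)\bigr)\\
&=\Ker\bigl(\Hom_S(P,G)\rightrightarrows\Hom_S(P',G)\bigr).
\end{align*}
So the coequalizer of $P'\rightrightarrows P$ (\ref{l.coeq}) is an envelope of $T$.

If the fibres of $T$ are geometrically reduced, the covers $W$ and $W'$ exist without any hypothesis on $S$. To see this, we may suppose $T$ and $S$ affine. Choose an étale surjection $U\to\pi_0(T/S)$ with $U$ affine (\ref{pi0}). The open subscheme $W=T\times_{\pi_0(T/S)}U$ of $T\times_SU$ has envelope $U$, by \ref{l.fact}. Hence (H) suffices in this case. \qed
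\end{para}

\begin{para}[Sufficiency in \ref{thm.B}]
An affine scheme $E$ étale over $S$ belongs to $\et_S$. If $V\subset E$ is a quasi-compact open subset, the coequalizer of $V\rightrightarrows E\sqcup E$ provides a hull of $V$ (\ref{l.hull}). So \S\ref{ss.proj} applies to every affine scheme étale over $S$. For $T\in\ppf_S$, the schemes $W$ and $W'$ of \ref{assemble} can be chosen affine. Then $P$ and $P'$ belong to $\et_S$, and their coequalizer in $\et_S$ is the value of the adjoint at $T$. \qed
\end{para}

\section{Necessity of the conditions}\label{s.nec}

\subsection{Affine open subsets and finite flat covers}

\begin{prop}\label{prop.cover}
Let $D$ be an affine open subset of an affine scheme $U$. There is a finite locally free morphism $W\to U$ such that
\begin{enumerate}[\rm(i)]
\item every geometric fibre over $U\setminus D$ has exactly one point;
\item $W_D=W_0\sqcup W_1$, where $W_0$ and $W_1$ are open and both map onto $D$.
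\end{enumerate}
\end{prop}

The first step below is modelled on the cohomological construction of the ring attached to a binary form, due to {\sc Deligne} and developed by {\sc Wood} \cite{Woo}.

\begin{proof}
By a limit argument we may assume that $U=\Spec A$ is noetherian. Write $U\setminus D=V(g_0,\dots,g_m)$ with $m\ge1$.

\medskip
\emph{Step 1: a trilinear map.} Fix $n\ge1$, to be chosen later. Put
\[
M=H^1(\PP^1_\Z,\oo(-n-1)),\qquad N=H^0(\PP^1_\Z,\oo(1)).
\]
These are free of ranks $n$ and $2$. Let $R$ be a ring, let $\lambda=aX+bY$ be a linear form over $R$ with $(a,b)=R$, and let $Y_\lambda=V(\lambda^n)\subset\PP^1_R$. Since $\oo(-1)$ has no cohomology, the sequence
\[
0\to\oo(-n-1)\xrightarrow{\lambda^n}\oo(-1)\to\oo_{Y_\lambda}(-1)\to0
\]
gives an isomorphism $\delta_\lambda:H^0(Y_\lambda,\oo(-1))\to M_R$, compatible with base change. Define
\[
\mu_\lambda:M_R\otimes M_R\otimes N_R\to M_R,\qquad
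\mu_\lambda(\xi,\xi',v)=\delta_\lambda\bigl(\delta_\lambda^{-1}\xi\cdot\delta_\lambda^{-1}\xi'\cdot v\bigr).
\]
The coefficients of $\mu_\lambda$ are functions on the complement of the zero section in $\A^2_\Z$, hence elements of $\Z[a,b]$. For a unit $t$ we have $\delta_{t\lambda}=t^{-n}\delta_\lambda$, so $\mu_{t\lambda}=t^n\mu_\lambda$. The coefficients are therefore homogeneous of degree $n$.

\medskip
\emph{Step 2: a first cover.} Take $m$ generic forms $\lambda_i=a_iX+b_iY$. Let $\Lambda_d\subset\Z[a_1,b_1,\dots,a_m,b_m]$ consist of the polynomials homogeneous of degree $d$ in each pair $(a_i,b_i)$. The ring $\Lambda=\bigoplus\Lambda_d$ is generated by $\Lambda_1$, and its spectrum is the cone over the Segre embedding of $(\PP^1)^m$. A morphism to this cone which avoids the vertex comes, Zariski locally on its source, from $m$ linear forms with unimodular coefficients.

Let $c_0,\dots,c_m\in\Lambda_1$ be the coefficients of $\prod\lambda_i$. They vanish simultaneously only at the vertex. So $C_j\mapsto c_j$ makes $\Lambda$ finite over the polynomial ring $\Z[C_0,\dots,C_m]$. For a field $k$, the normal monomial ring $\Lambda\otimes k$ is a Cohen--Macaulay domain \cite{Hoc} of dimension $m+1$, so it is flat over $k[C]$. By the fibrewise criterion $\Lambda$ is flat over $\Z[C]$.

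Put $A'=A\otimes_{\Z[C]}\Lambda$, where $C_j\mapsto g_j$, and put $I=\Lambda_1A'$. The morphism $U'=\Spec A'\to U$ is finite locally free and surjective, and it satisfies (i). The inverse image of $D$ is the \emph{affine} scheme $D'=U'\setminus V(I)$.

\medskip
\emph{Step 3: an algebra over $D'$.} Evaluation at the points $(b_i,-a_i)$ is an isomorphism $\varepsilon:N^{\otimes m}\to\Lambda_1$. Since $D'$ is affine, $I$ generates the unit ideal of $\oo(D')$. So there is $v\in N^{\otimes m}\otimes\oo(D')$ with $\varepsilon(v)=1$. Note that $v$ does not depend on $n$.

The tensor product $\mu=\mu_{\lambda_1}\otimes\dots\otimes\mu_{\lambda_m}$ has coefficients in $\Lambda_n$. Define a product on $M^{\otimes m}\otimes\oo(D')$ by
\[
\xi*\xi'=\mu(\xi,\xi',v).
\]
It is commutative and associative, and it has a unit. Indeed, this can be checked locally on $D'$, where we have unimodular forms $\lambda_i$. Put $Y'=\prod Y_{\lambda_i}$. The $\delta_{\lambda_i}$ identify our module with $H^0(Y',\oo(-1,\dots,-1))$. The equation $\varepsilon(v)=1$ implies that $v$ generates $\oo(1,\dots,1)$ on $Y'$. So $\xi\mapsto\xi v$ is an isomorphism onto the ring $\oo(Y')$, and it carries $*$ to the usual product.

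\medskip
\emph{Step 4: extension to $U'$.} The kernel of $A'\to\oo(D')$ is killed by a power of $I$. By the Artin--Rees lemma, $I^s\to\oo(D')$ is injective for some $s\ge1$. Choose $t$ such that $I^t$ multiplies the coefficients of $v$ into the image of $A'$, and take $n=s+t$.

The structure constants of $*$ then lie in the image of $I^s$, and we lift them to $I^s$. Commutativity and associativity are identities between elements of $I^s$, so they remain true. We obtain a structure of commutative $A'$-algebra, possibly without unit, on the free module $J=M^{\otimes m}\otimes A'$, with $J^2\subset IJ$. Adjoin a unit and set $W=\Spec(A'\oplus J)$.

Over $V(I)$ the ideal $J$ has square zero, which gives (i). Over $D'$ it has a unit of its own, so that $W_D=D'\sqcup\Spec(J\otimes_{A'}\oo(D'))$. This gives (ii).
\end{proof}

\begin{rem}\label{rem.cover}
Conversely, let $D\subset U$ be an open subset for which such a $W$ exists. The scheme of idempotents of $\oo(W)$ is affine and unramified over $U$. Removing its clopen sections $0$ and $1$ leaves an affine scheme. This scheme lies over $D$ by (i), and it has a section over $D$ by (ii). So $D$ is affine.
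\end{rem}

\subsection{End of the proof of Theorems \ref{thm.A} and \ref{thm.B}}

\begin{para}[Condition (H)]
Let $E$ be affine and étale over $S$, and let $V\subset E$ be open. Two copies of $E$ glued along $V$ form an étale $S$-scheme. If it has an envelope, then $V$ has a hull, by \ref{l.hull}.
\end{para}

\begin{para}[Condition (C)]\label{necC}
Let $E$ be affine and étale over $S$, let $D\subset E$ be an affine open subset, and let $W\to E$ be as in \ref{prop.cover}. Under the assumption that the adjoint exists, in either theorem, $W$ has an envelope $P$ over $S$. There is an induced separated étale morphism $P\to E$. Since $W\to P$ is surjective, $P\to E$ is proper, hence finite étale. Let $O\subset E$ be the clopen subset where its degree is at least $2$. By (i), $O\subset D$.

Let $O'\subset D$ be clopen in $E$. Send $W_1\times_DO'$ to $O'$ and the rest of $W$ to $E$. This defines a surjective $E$-morphism $W\to E\sqcup O'$, which factors through $P$. So $O'\subset O$, and $O$ is the core of $D$.
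\end{para}

\begin{para}[Coequalizers]
Let $S$ be quasi-compact and quasi-separated, and let $\alpha,\beta:F\to E$ be morphisms in $\et_S$. The sheaf coequalizer need not be a scheme. We construct instead $T\in\ppf_S$ such that
\[
\Hom_S(T,G)=\{u\in\Hom_S(E,G):u\alpha=u\beta\}\tag{$**$}
\]
functorially in $G\in\et_S$. An envelope of $T$ is then the required coequalizer.

Suppose first that $\alpha$ identifies $F$ with an open subscheme of $\Spec A[x]/(\Phi)$, where $\Spec A\subset E$ is open and $\Phi$ is monic, and that the same holds for $\beta$. Put
\[
X_\alpha=\Spec A[x,y]/(y\,\Phi(x)).
\]
This scheme is flat over $A$, and its geometric fibres are connected, each being a line crossed by finitely many lines. It contains two disjoint quasi-compact open subsets. One is $X'_\alpha=\{\Phi\ne0\}$, which is also an open subset of $\A^1_E$ and maps onto $\Spec A$. The other is $F\times\mathbf G_m\subset\{y\neq0\}$. Define $X_\beta$ in the same way.

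Glue $X_\alpha$ to $\A^1_E$ along $X'_\alpha$. Then glue $X_\beta$ to the result along $X'_\beta\sqcup(F\times\mathbf G_m)$. We obtain $T\in\ppf_S$. By \ref{l.fact}, a morphism $T\to G$ is induced on $\A^1_E$ by some $u:E\to G$, and on $X_\alpha$ and $X_\beta$ by restrictions of the same $u$. Agreement on $F\times\mathbf G_m$ means that $u\alpha=u\beta$. This proves $(**)$.

In general, the local structure of étale morphisms \cite[18.4.6]{EGA} shows that $F$ is covered by finitely many quasi-compact open subsets of the above kind. We attach to $\A^1_E$ one pair $X_\alpha,X_\beta$ for each of them. \qed
\end{para}

\section{Examples}

\subsection{Bases with infinitely many irreducible components}

\begin{para}
The union of infinitely many axes, $\Spec k[x_1,x_2,\dots]/(x_ix_j)_{i\ne j}$, is locally connected, because every open subset containing the origin is connected. Theorem \ref{thm.C} applies to it.
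\end{para}

\begin{para}\label{ex.fields}
Let $A$ be a ring which is integrally closed in a product of fields $Q$. Then $\Spec A$ satisfies (H).

Indeed, let $B$ be étale over $A$. Since $Q$ has dimension $0$, the étale algebra $B\otimes_AQ$ is finite projective over $Q$, so it is again a product of fields. The ring $B$ is integrally closed in it \cite[Tag 03GE]{St}, so it contains all its idempotents. Given an open subset $V\subset\Spec B$, let $e$ be the idempotent supported on the factors whose spectra map into $V$. If $D(b)\subset V$ then $b=be$, so $V\subset D(e)$. An idempotent $e'$ with $V\subset D(e')$ satisfies $e=ee'$. Thus $D(e)$ is the hull of $V$.

For $A=Q$ condition (C) holds as well, since affine open subsets of $\Spec B$ are then closed. So the adjoint of \ref{thm.A}(i) exists over every product of fields. For an infinite product the base is not locally connected.
\end{para}

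\begin{para}
Let $S$ be quasi-compact and quasi-separated of dimension $0$. In an object of $\et_S$, quasi-compact open subsets are closed. For $E\in\et_S$, the equivalence relation generated by a quasi-compact open subset of $E\times_SE$ is reached in finitely many steps, since the fibres of $E$ are bounded. So the adjoint of \ref{thm.B} exists. For the spectrum of an infinite countable Boolean ring, (C) holds and (H) fails (\ref{cor.count}).
\end{para}

\subsection{The profinite integers}

\begin{para}\label{ex.Zhat}
The ring $\widehat\Z=\prod\Z_p$ is integrally closed in $\prod\Q_p$, so it satisfies (H) by \ref{ex.fields}. Every smooth $\widehat\Z$-scheme therefore has an envelope.

Condition (C) fails. Put $f=(p)_p$, $g=(p^p)_p$ and $E=\Spec\widehat\Z[1/f]$. The open subset $D(g)\subset E$ contains all the clopen points $\Spec\Q_p$. Since $\widehat\Z[1/f]\subset\prod\Q_p$, the only clopen subset containing all of them is $E$. But $D(g)\ne E$, because $g$ divides no power of $f$. So $D(g)$ has no core. By the argument of \ref{necC}, the flat $\widehat\Z$-scheme of finite presentation
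\[
\Spec\widehat\Z[1/f][y]/(y^2-gy)
\]
has no envelope.
\end{para}

\subsection{Hulls do not suffice in the finitely presented case}

\begin{prop}\label{prop.circuit}
There is a quasi-compact and quasi-separated scheme $S$ with the following properties.
\begin{enumerate}[\rm(a)]
\item Every constructible subset of every object of $\et_S$ has a hull, and hence also a core.
\item $S$ is the union of three affine open subsets, over each of which the adjoint of \ref{thm.B} exists.
\item This adjoint does not exist over $S$.
\end{enumerate}
\end{prop}

The idea is that hulls only compute connected components of graphs, whereas transitivity can simulate Boolean circuits. The latter phenomenon is familiar from the complexity of unification \cite{DKM}.

\begin{proof}
\emph{Step 1: a closure problem.} For each prime $p$, choose a Boolean circuit of size polynomial in $\log p$ which computes $x\mapsto x+1$ on $\Z/p\Z$. Encode a residue by its binary digits together with their negations. We may then use only binary gates $\wedge$ and $\vee$. By inserting gates $x\vee x$, we may assume that each wire enters at most two gates.

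Connect in series copies of this circuit indexed by $\Z$. The set of wires is $X_p=\Z\times W_p$, with $|W_p|=o(p)$. Put $X=\bigsqcup_pX_p$. In the copies of index $\ge0$, attach to a gate $z=x\wedge y$ the triple $(x,y,z)$, and to a gate $z=x\vee y$ the triples $(x,x,z)$ and $(y,y,z)$. Call $O\subset X$ \emph{stable} if no triple has exactly two entries in $O$, counted with multiplicity.

Feed the residue $0$ into the copies of index $0$. Let $\Sigma_0$ be the set of their true input wires, and let $\Sigma$ be the set of all the wires which are true in the ensuing computation. Then $\Sigma$ is the smallest stable set containing $\Sigma_0$.

Let $\mathcal B$ be the Boolean algebra of the subsets $O\subset X$ such that every $O\cap X_p$ is periodic near $+\infty$, with a period prime to $p$ for all but finitely many $p$. The periods of $\Sigma\cap X_p$ near $+\infty$ are the multiples of $p$, so $\Sigma\notin\mathcal B$. On the other hand, $\Sigma$ is the intersection of the stable sets $\Sigma\cup(X\setminus X_p)\in\mathcal B$. Hence
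\[
\text{$\mathcal B$ has no smallest stable element containing $\Sigma_0$.}\tag{1}
\]

Let $G$ be the group of permutations of $X$ which preserve each $X_p$, commute with translation by $\Z$, and change the $\Z$-coordinate by a uniformly bounded amount. It acts on $\mathcal B$. There are finitely many $Q_i\in\mathcal B$ and $g_{i1},g_{i2},g_{i3}\in G$, for $1\le i\le r$, such that the triples are exactly the
\[
(g_{i1}z,\ g_{i2}z,\ g_{i3}z),\qquad z\in Q_i .
\]
To see this, note that each wire occurs in a bounded number of triples. So the triples of the copies of index $0$ can be coloured with finitely many colours, in such a way that two of the same colour involve disjoint subsets of $\bigsqcup W_p$. For each colour, the maps from the last entry to the other entries give partial injections of the finite sets $W_p$. Extend these to permutations.

\medskip
\emph{Step 2: connected components.} Consider a graph on $X\times\{1,\dots,k\}$ whose edges form finitely many families, each joining $(x,j)$ to $(gx,j')$ for $x\in Q$, where $Q\in\mathcal B$ and $g\in G$. We claim:
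\[
\text{if $Z\in\mathcal B^k$, the union of the components meeting $Z$ belongs to $\mathcal B^k$.}\tag{2}
\]
Fix $p$, and let $N$ be a common period near $+\infty$ of $Z$ and the sets $Q$ on $X_p$. Let $\mathcal G$ be the $N$-periodic graph on $X_p\times\{1,\dots,k\}$ which agrees with the given graph near $+\infty$.

A component of $\mathcal G$ with trivial stabilizer in $N\Z$ has at most $Nk|W_p|$ vertices. Near $+\infty$ these components are components of the given graph, and whether they meet $Z$ is an $N$-periodic condition.

Every other component is unbounded in both directions. The edges have bounded length, so there are at most $w=c|W_p|$ such components, with $c$ independent of $p$. Each is invariant under translation by $N\cdot w!$, with finitely many orbits of vertices. By translating finitely many paths, we see that its vertices near $+\infty$ all lie in one component of the given graph.

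The union in (2) therefore has period $N\cdot w!$ near $+\infty$. For almost all $p$ we have $w<p$ and can take $N$ prime to $p$. This proves (2).

\medskip
\emph{Step 3: the scheme.} In an algebraic closure of $\C(t)$, choose three valuation rings above the points $t=1,2,3$, and let $R$ be their intersection. Glue $r+1$ copies of $\Spec R$ along their three closed points. The resulting scheme $\Gamma$ has closed points $a=1,2,3$ and generic points $\eta_0,\dots,\eta_r$. All its local rings are strictly henselian. Let $\Gamma_a=\{a,\eta_0,\dots,\eta_r\}$, a connected affine open subset.

Let $P$ be the Stone space of $\mathcal B$, and identify $\mathcal B$ with its algebra of clopen subsets. Let $S_a=P\times\Gamma_a$ be the spectrum of the ring of locally constant functions $P\to\oo(\Gamma_a)$. Put $g_{0a}=1$. Define $S$ by gluing the three schemes $S_a$: for each $z\in P$ and each $i$, identify the three points $(g_{ia}z,\eta_i)$.

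An object of $\ppf_{S_a}$ is, locally on $P$, a product $P\times T_0$ with $T_0\in\ppf_{\Gamma_a}$. If $R_0$ is the smallest clopen relation on $T_0$ (\ref{thm.C}), then $P\times R_0$ is the smallest one on $P\times T_0$. This proves (b).

The local rings of $S$ are strictly henselian, so every $E\in\et_S$ is locally isomorphic to $S$. It is thus covered by finitely many open subsets $Q'_j\times\Gamma'_j$, where $Q'_j\in\mathcal B$ and $\Gamma'_j$ is some $\Gamma_a$ or $\{\eta_i\}$. Their pairwise intersections are finite unions of subsets of the same kind. A clopen subset of $E$ is a family of elements $O_j\subset Q'_j$ of $\mathcal B$, subject to finitely many conditions of the form
\[
x\in O_j\iff gx\in O_{j'}\qquad(x\in Q).
\]
A constructible subset of $E$ has a clopen projection to each $Q'_j$. So (a) follows from (2).

To prove (c), take two copies, or \emph{sheets}, of each $S_a$. Over $P\times\{\eta_0\}$, identify the three pairs of sheets with one another. Over $Q_i\times\{\eta_i\}$, for $i\ge1$, identify the six sheets two by two so that the three pairs become the sides of a triangle. Call the result $E$. Over $S_a$, it is the sum of the two sheets of $S_a$ and of finitely many quasi-compact open subsets of the $P\times\{\eta_i\}$. Hence $E\in\et_S$.

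A clopen relation on $E$ identifies the two sheets of $S_a$ over a subset $O\times\Gamma_a$ with $O\in\mathcal B$. The gluing over $\eta_0$ shows that $O$ does not depend on $a$. Transitivity in the triangles shows that $O$ is stable. Conversely, if $O\in\mathcal B$ is stable, these identifications together with the diagonal form a clopen relation. By (1), there is no smallest clopen relation identifying the two sheets over $\Sigma_0\times\Gamma_1$. So $\et_S$ lacks a coequalizer, and (c) follows from \ref{thm.B}.
\end{proof}

\end{document}
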